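\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cross}{\operatorname{cr}}

\begin{document}

\title{Not every doodle is the link of a real analytic map germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link of a finitely determined map germ from $\R^2$ to $\R^3$ is a doodle, a closed curve in the 2-sphere with transverse double points, and the germ is topologically the cone over its link. We prove that there are doodles whose cone is not topologically equivalent to any real analytic germ. Thus the converse of Fukuda's cone structure theorem is false in these dimensions. The obstruction is asymptotically sharp: every doodle with $N$ crossings is contained in an analytic one with $2N$ crossings, and the factor 2 cannot be lowered. We also show that every knot is the link of an injective polynomial map from $\R^2$ to $\R^4$, but that for infinitely many knots no diagram with the minimal number of crossings comes from an analytic germ.
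\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem on real singularities, which goes back to Milnor \cite{milnor}, asks which topological objects in a sphere occur as links of polynomial or analytic germs. The known answers suggest that there are few restrictions. Akbulut and King proved that every link in $S^3$ belongs to a weakly isolated singularity \cite{AK}. Benedetti and Shiota conjectured that every fibered link belongs to an isolated singularity of a polynomial map $\R^4\to\R^2$ \cite{BS}, and Bode proved this for a large family, including closures of T-homogeneous braids \cite{bodeT}.

A recurring difficulty is that a homogeneous polynomial has an antipodal symmetry, so it produces two copies of whatever one tries to realise. This is how Looijenga obtained $K\#K$ for every fibered knot $K$ \cite{looijenga}. The constructions in \cite{bodeT,bodeAK} also start from a symmetric model, and then break the symmetry by terms of higher order. One may wonder whether the second copy can always be removed. In this paper we show that for parametrised surfaces in $\R^3$ it cannot.

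A \textit{doodle} is a smooth immersion $\gamma:S^1\to S^2$ whose only multiple points are transverse double points, called \textit{crossings}. Its \textit{cone} is the map $\hat\gamma:\R^2\to\R^3$, $\hat\gamma(r\theta)=r\gamma(\theta)$, where $r\geq0$ and $\theta\in S^1$. By a theorem of Fukuda \cite{fukuda}, every finitely determined germ $(\R^2,0)\to(\R^3,0)$ is topologically equivalent to the cone over a doodle, its \textit{link}. The study of these doodles, and the question whether all doodles occur, go back to Marar and Nu\~no-Ballesteros \cite{MN}. We are not aware of any earlier obstruction.

We call a doodle \textit{analytic} if its cone is topologically equivalent to some real analytic germ, finitely determined or not. A finitely determined smooth germ is equivalent to one of its Taylor polynomials, so its link is analytic.

\begin{theorem}\label{thm:main}
There are doodles with arbitrarily many crossings that are not analytic. In particular, not every doodle is the link of a finitely determined map germ $(\R^2,0)\to(\R^3,0)$.
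\end{theorem}

This follows from a quantitative statement, which says that Looijenga's doubling is asymptotically optimal. We say that a doodle $\gamma'$ \textit{contains} $\gamma$ if the Gauss diagram of $\gamma$ is obtained from that of $\gamma'$ by deleting chords.

\begin{theorem}\label{thm:sharp}
\textup{(a)} Every doodle with $N$ crossings is contained in an analytic doodle with $2N$ crossings.

\textup{(b)} For every $\varepsilon>0$ there are doodles $\gamma$ with an arbitrarily large number $N$ of crossings such that every analytic doodle containing $\gamma$ has at least $(2-\varepsilon)N$ crossings.
\end{theorem}

The link of an analytic germ $(\R^2,0)\to(\R^4,0)$ that is injective and immersive away from the origin is a knot, which determines the topological type of the germ \cite{NM}. Knots of the form $K\#K$ were recently realised in this way, with additional metric properties, in \cite{BMN}. It turns out that our obstruction does not restrict the knot types, but it does restrict their diagrams. We write $\cross(K)$ for the crossing number of $K$, and we call a knot diagram \textit{analytic} if its underlying doodle is analytic.

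\begin{theorem}\label{thm:knots}
\textup{(a)} Every knot $K$ is the link of an injective polynomial map $(f,h):\R^2\to\R^3\times\R$ that is an immersion away from the origin. The map $f$ can be taken to be topologically the cone over the doodle of a diagram of $K$ with $2\cross(K)$ crossings.

\textup{(b)} There are infinitely many alternating knots $K$ such that no diagram of $K$ with $\cross(K)$ crossings is analytic.
\end{theorem}

The obstruction comes from the fact that the half-branches of a real analytic curve occur in pairs. The pairings that arise for plane curves were classified by Ghys and Simon \cite{ghys,GS}, building on an observation of Kontsevich. We apply a part of their result to the double point curve of a map germ. The difficulty is that this pairing is not a topological invariant of the germ, so we have to exclude all possible pairings at once. We do this by combining the Marcus--Tardos theorem on permutation patterns \cite{MT} with a random construction.

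The argument relies on the source being a plane. It does not decide the conjecture of Benedetti and Shiota, and it does not produce a small or explicit example for Theorem~\ref{thm:main}.

Section~\ref{sec:back} collects what we need about chord diagrams, half-branches and patterns. Section~\ref{sec:odd} contains the constructions for Theorems~\ref{thm:sharp}(a) and~\ref{thm:knots}(a). We derive the obstruction in Section~\ref{sec:opposite} and build doodles that violate it in Section~\ref{sec:random}. Theorems~\ref{thm:main} and~\ref{thm:sharp}(b) are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:knots}(b) in Section~\ref{sec:knots}.

\section{Background}\label{sec:back}

\subsection{Doodles and chord diagrams}

Two germs $f,g:(\R^2,0)\to(\R^3,0)$ are \textit{topologically equivalent} if $f\circ\varphi=\psi\circ g$ for germs of homeomorphisms $\varphi$ and $\psi$ at the origins. We stress that doodles are not considered up to any Reidemeister moves.

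A \textit{chord diagram} is a finite set $X\subset S^1$ together with an involution of $X$ without fixed points, up to homeomorphisms of $S^1$. The orbits of the involution are the \textit{chords}. A \textit{subdiagram} is obtained by deleting chords. An \textit{interval} is a set of consecutive points of $X$.

The \textit{Gauss diagram} $(X,\kappa)$ of a doodle $\gamma$ consists of the set $X$ of preimages of crossings and the involution $\kappa$ that exchanges the two preimages of each crossing.

\subsection{Half-branches}

A \textit{half-branch} in $\R^n$ is the germ at $0$ of the set $\{a(t):0<t\ll1\}$, where $a:(\R,0)\to(\R^n,0)$ is a non-constant analytic arc. We use the following standard facts \cite{ghys,loj}.

Every half-branch has a parametrisation $a$ that is injective near $t=0$, and every other parametrisation has the form $a\circ u$ with $u$ analytic. The half-branch parametrised by $a(-t)$ is called the \textit{opposite} one. Thus the two halves of an arbitrary non-constant analytic arc are either equal or opposite. A germ of a one-dimensional semianalytic set is, apart from the origin, a finite union of half-branches.

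Finitely many half-branches in $\R^2$ are cyclically ordered around the origin.

\begin{definition}[\cite{GS}]
A chord diagram is analytic if it is given by finitely many pairs of opposite half-branches in $\R^2$, with their cyclic order.
\end{definition}

Subdiagrams of analytic chord diagrams are clearly analytic.

\subsection{Patterns}

Let $\pi$ be a permutation of $\{1,\ldots,\ell\}$. An injective map $\tau$ between finite linearly ordered sets \textit{contains} $\pi$ if there are $x_1<\ldots<x_\ell$ such that $\tau(x_i)<\tau(x_j)$ exactly when $\pi(i)<\pi(j)$. Otherwise it \textit{avoids} $\pi$. Similarly, a set $E\subset\{1,\ldots,m\}^2$ contains $\pi$ if it contains the graph of an injective map that contains $\pi$, and avoids $\pi$ otherwise.

\begin{theorem}[Marcus--Tardos \cite{MT}]\label{thm:MT}
For every permutation $\pi$ there is a positive integer $C$ such that the following holds for all $m\geq1$.

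\textup{(i)} A subset of $\{1,\ldots,m\}^2$ that avoids $\pi$ has at most $Cm$ elements.

\textup{(ii)} At most $C^m$ permutations of $\{1,\ldots,m\}$ avoid $\pi$.
\end{theorem}

Part (ii) is the former Stanley--Wilf conjecture, which Klazar had reduced to part (i) \cite{klazar}.

\section{Odd doodles}\label{sec:odd}

We call a doodle \textit{odd} if $\gamma(-\theta)=-\gamma(\theta)$ for all $\theta\in S^1\subset\R^2$. The first proof below is Looijenga's argument \cite{looijenga} in our setting. The second adapts the way in which crossing signs are chosen in \cite{bodeT,bodeAK}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Remove from $S^2$ a small disk around a simple point of the given doodle. This leaves an arc with $N$ crossings in a disk. Insert this arc into the equator of $S^2$, inside a small disk, and insert its antipodal image into the antipodal disk. The result is an odd doodle with $2N$ crossings that contains the given one.

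Approximate it in the $C^1$-norm by a partial sum $P:S^1\to\R^3\setminus\{0\}$ of its Fourier series. Then $\gamma=P/|P|$ is an odd doodle with the same Gauss diagram. Since $P$ has only odd frequencies, it is the restriction of a homogeneous polynomial map $f:\R^2\to\R^3$ of some odd degree $d$. Put $\tilde\theta=|P(\theta)|^{-1/d}\theta$. Then
\begin{equation}\label{eq:cone}
f(\lambda\tilde\theta)=\lambda^d\gamma(\theta)\qquad\text{for all }\lambda\geq0,
\end{equation}
so $f$ differs from $\hat\gamma$ by a homeomorphism of $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}\textup{(a)}]
Apply the previous proof to a diagram of $K$ with $\cross(K)$ crossings, and let $(X,\kappa)$ be the Gauss diagram of the resulting odd doodle $\gamma$. Choose over- and undercrossings so that the first inserted arc represents $K$ and the second is unknotted. This gives a diagram of $K$. For $x\in X$ let $o(x)=1$ if $x$ lies on the upper strand and $o(x)=-1$ otherwise.

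The set $X$ is invariant under $x\mapsto-x$. By interpolation, for any sufficiently large odd $m>d$ there are homogeneous polynomials $h_1$ and $h_2$ of degrees $m$ and $m+1$ with
\[
h_1(\tilde x)=\tfrac12\big(o(x)-o(-x)\big),\qquad h_2(\tilde x)=\tfrac12\big(o(x)+o(-x)\big)\qquad\text{for all }x\in X.
\]
One of these two values is $0$ and the other is $o(x)$. Hence $h=h_1+h_2$ has the sign $o(x)$ on the whole open ray through $x$.

By Eq.~\eqref{eq:cone}, $f$ is an immersion away from $0$, and it only identifies points on the rays through $x$ and $\kappa(x)$, $x\in X$. There $h$ has opposite signs, so $(f,h)$ is injective. Since $m>d$, the norm of $(f,h)$ is strictly increasing along every ray in a neighbourhood of $0$. The link is therefore a curve parametrised by $\theta\in S^1$. Its projection along meridians to the equatorial 2-sphere is $\gamma$, up to scale. At each crossing the strand with $o=1$ is in the upper hemisphere and the other strand is in the lower one. So the link is $K$.
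\end{proof}

\section{The opposite involution}\label{sec:opposite}

We first show that the Gauss diagram of an analytic doodle carries a second involution. For the homogeneous maps of Section~\ref{sec:odd} it is $x\mapsto-x$.

\begin{lemma}\label{lem:iota}
Let $(X,\kappa)$ be the Gauss diagram of an analytic doodle $\gamma$. Then there is an involution $\iota$ of $X$ without fixed points such that $\iota\kappa=\kappa\iota$ and $(X,\iota)$ is an analytic chord diagram.
\end{lemma}

\begin{proof}
Let $f$ be analytic with $f\circ\varphi=\psi\circ\hat\gamma$. Consider the semianalytic germ at the origin
\[
\Delta=\{(a,b)\in\R^2\times\R^2: a\neq b,\ f(a)=f(b)\}.
\]
It is the disjoint union of the germs of the topological arcs
\[
\Delta_x=\{(\varphi(rx),\varphi(r\kappa(x))):r>0\},\qquad x\in X.
\]
So $\Delta$ has dimension one (unless $X$ is empty), and its half-branches are the $\Delta_x$.

Let $(a(t),b(t))$ be an injective analytic parametrisation of $\Delta_x$. The identity $f(a(t))=f(b(t))$ extends to negative $t$, and $a(t)\neq b(t)$ for all small $t\neq0$. Therefore the half-branch opposite to $\Delta_x$ also lies in $\Delta$. We define $\iota(x)$ by requiring it to be $\Delta_{\iota(x)}$. Then $\iota$ is an involution without fixed points. It commutes with $\kappa$, because $\kappa$ is induced by the linear map $(a,b)\mapsto(b,a)$.

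The two halves of the plane analytic arc $a(t)$ are the images under $\varphi$ of the rays through $x$ and $\iota(x)$. They are different, so they are opposite half-branches. Finally, $\varphi$ preserves or reverses the cyclic order of disjoint arcs that start at the origin. Hence $(X,\iota)$ is analytic.
\end{proof}

The next lemma is a form of a result of Ghys and Simon \cite{GS}. We include a proof by Puiseux series.

\begin{lemma}\label{lem:GS}
In an analytic chord diagram with at least three chords, either the two points of some chord are separated by at most one point, or there are two neighbouring points whose partners are neighbours.
\end{lemma}

\begin{proof}
Choose coordinates such that no half-branch lies in the vertical axis. Each half-branch $h$ then has the form
\[
\Big(\sigma r,\ \sum_{j>0}a_jr^{j/n}\Big),\qquad r>0,
\]
with a \textit{side} $\sigma\in\{\pm1\}$, real coefficients $a_j$, and $n=n(h)$ minimal. Substituting $r=t^n$ and changing the sign of $t$ shows that the opposite half-branch $h^*$ has side $(-1)^n\sigma$ and coefficients $(-1)^ja_j$. A \textit{truncation} of $h$ is the half-branch on the same side obtained by dropping all terms beyond some exponent. The formula for $h^*$ gives the following rule.
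\begin{quote}
$(*)$ If $g$ is a truncation of $h$, then the corresponding truncation of $h^*$ is $g^*$ if $n(h)/n(g)$ is odd, and $g$ if $n(h)/n(g)$ is even.
\end{quote}
The half-branches on one side are ordered lexicographically by their coefficients. In particular, those with a given truncation at a given exponent form an interval.

There are at least three chords, so some side contains half-branches of two different chords. Let $\mu$ be the largest order of the difference of the series of two such half-branches. We write $h^{<\mu}$ and $h^{\leq\mu}$ for the two truncations at $\mu$.

By the choice of $\mu$, half-branches of different chords have different truncations $h^{\leq\mu}$. If the two halves of one chord have the same truncation $h^{\leq\mu}$, they form an interval and we are done. So we may assume that all $h^{\leq\mu}$ are distinct. By $(*)$ we then have $(h^*)^{\leq\mu}=(h^{\leq\mu})^*$ for all $h$.

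Let $g$ be the common truncation $h^{<\mu}$ of a pair that attains $\mu$, and let $J$ be the interval of all half-branches with $h^{<\mu}=g$. It has at least two elements. They satisfy $h^{\leq\mu}=g+ar^\mu$ and are ordered by their distinct coefficients $a$. Let $\ell$ be the least positive integer such that $\ell n(g)\mu$ is an integer. Then $n(g+ar^\mu)=\ell n(g)$ for $a\neq0$.

If $\ell$ is even, then $\ell n(g)\mu$ is odd, and $(g+ar^\mu)^*=g-ar^\mu$ for $a\neq0$. Consider the chord with the smallest non-zero value of $|a|$. At most one half-branch, the one with $a=0$, lies between its two points.

If $\ell$ is odd, then $(g+ar^\mu)^*=g^*\pm ar^\mu$ for all $a$, with a sign that does not depend on $a$. The same holds with $g$ and $g^*$ exchanged. So $h\mapsto h^*$ is a monotone bijection from $J$ onto the interval of half-branches with $h^{<\mu}=g^*$. It maps neighbours to neighbours.
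\end{proof}

From now on $\pi$ denotes the permutation with the sequence of values
\[
7,\ 9,\ 6,\ 8,\ 10,\ 2,\ 4,\ 1,\ 3,\ 5,
\]
and $C$ denotes its constant from Theorem~\ref{thm:MT}.

\begin{lemma}\label{lem:avoid}
Let $(X,\iota)$ be an analytic chord diagram. Order $X$ linearly by orienting the circle and cutting it anywhere. Then $\iota:X\to X$ avoids $\pi$.
\end{lemma}

\begin{proof}
Let $G$ be the diagram on the points $1,\ldots,10$ with the chords
\[
\{1,7\},\quad\{2,9\},\quad\{3,6\},\quad\{4,8\},\quad\{5,10\}.
\]
The two points of each chord have cyclic distance at least 3. The partners of $1,\ldots,10$ are $7,9,6,8,10,3,1,4,2,5$, and no two cyclically consecutive entries of this list differ by $\pm1$ modulo 10. By Lemma~\ref{lem:GS}, $G$ is not analytic. Note that $G$ consists of five chords that join two disjoint intervals according to the pattern $2,4,1,3,5$.

Suppose that $x_1<\ldots<x_{10}$ is an occurrence of $\pi$. Then $\iota$ has the pattern $2,4,1,3,5$ both on $x_1,\ldots,x_5$ and on $x_6,\ldots,x_{10}$. If $x_5<\iota(x_i)$ for all $i\leq5$, then the chords through $x_1,\ldots,x_5$ form a copy of $G$. Otherwise $\iota(x_i)\leq x_5$ for some $i\leq5$. Then $\iota(x_j)<\iota(x_i)<x_6$ for all $j\geq6$, and the chords through $x_6,\ldots,x_{10}$ form a copy of $G$. Both cases are impossible.
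\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\iota$ be a permutation of a finite linearly ordered set $Y$ that avoids $\pi$. If $Y$ is partitioned into $m$ successive, possibly empty intervals $I_1,\ldots,I_m$, then there are at most $Cm$ pairs $(i,j)$ with $\iota(I_i)\cap I_j\neq\emptyset$.
\end{lemma}

\begin{proof}
An occurrence of $\pi$ in this set of pairs uses distinct first indices and distinct second indices. Choosing a point of $I_i\cap\iota^{-1}(I_j)$ for each of its pairs would give an occurrence of $\pi$ in $\iota$. So Theorem~\ref{thm:MT}(i) applies.
\end{proof}

\section{Random flat braids}\label{sec:random}

Our doodles are closed braid diagrams without over- and undercrossing information. Two bundles of strands cross each other many times, and each bundle is shuffled between consecutive encounters. By Lemma~\ref{lem:sparse}, an involution as in Section~\ref{sec:opposite} relates an average strand to only boundedly many other strands. We will see that one such short list of relations cannot be compatible with many independent shuffles.

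Let $R\geq4$ be even, let $w$ be a large integer and put $k=w^2$. We keep $R$ fixed and let $w$ tend to infinity. Take $2k$ parallel strands, divided into the \textit{bundles} $S_0=\{1,\ldots,k\}$ and $S_1=\{k+1,\ldots,2k\}$. Divide each bundle into $w$ \textit{windows} of $w$ adjacent strands. For $b=1,\ldots,R$ perform the following two steps.
\begin{itemize}
\item Rearrange the strands within each window into a uniformly random order, using at most $w(w-1)/2$ crossings per window. All of these choices are independent.
\item Let the two bundles pass across each other, each keeping its internal order. We call the resulting grid of $k^2$ crossings the $b$th \textit{block}.
\end{itemize}
After the last block, restore the original order within each window. As $R$ is even, every strand is now in its initial position. Append a cyclic shift with $2k-1$ crossings and close the braid. The result is a single closed curve $\delta$, which runs through the strands $1,2,\ldots,2k$ in turn.

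We call the $Rk^2$ crossings in the blocks the \textit{main crossings}. The total number $N$ of crossings of $\delta$ satisfies
\begin{equation}\label{eq:N}
Rk^2\leq N\leq Rk^2+(R+1)kw+2k,
\end{equation}
so $N/(Rk^2)\to1$ as $w\to\infty$.

Let $M$ be the subdiagram of the Gauss diagram of $\delta$ formed by the main crossings. We order its points linearly, starting at the beginning of strand 1. For strands $s$ and $t$ in different bundles, let $(s,t,b)$ be the point of $M$ at which $s$ meets $t$ in block $b$, viewed as a point of $s$. Then $\kappa(s,t,b)=(t,s,b)$.

The points with given $s$ form an interval of $M$. So do the points with given $s$ and $b$, and we call this interval the \textit{segment} $(s,b)$.

Let $V=\{1,\ldots,R\}\times\{0,1\}$, with any linear order. Fix $v=(b,i)\in V$. In block $b$, all strands of $S_{1-i}$ meet the strands of $S_i$ in the same order, which we denote by $<_v$. In this order the windows follow each other in a fixed way, and each window is ordered uniformly at random. The orders $<_v$, $v\in V$, are independent. The \textit{type} of a point $(s,t,b)$ with $t\in S_i$ is $(b,i)$. There are $k^2$ points of each type.

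\begin{definition}
An $\varepsilon$-matching of $M$ is a $\kappa$-invariant set $Y$ of at least $\varepsilon Rk^2$ points of $M$, together with an involution $\iota$ of $Y$ that has no fixed points, commutes with $\kappa$ and avoids $\pi$.
\end{definition}

\begin{proposition}\label{prop:random}
Let $0<\varepsilon<1$ and $R>5120\,C^2/\varepsilon^2$. Then the probability that $M$ has an $\varepsilon$-matching tends to $0$ as $w\to\infty$.
\end{proposition}

\begin{proof}
Put
\[
\eta=\frac{\varepsilon}{16C},\qquad m=\left\lceil\frac{\eta k}{3}\right\rceil,\qquad L=\left\lceil\frac{\varepsilon R}{8}\right\rceil.
\]
The assumption on $R$ gives $\eta L/4>10C$.

Let $E$ be a set of exactly $2Ck$ ordered pairs of strands, and let $v=(b,i)\in V$. We define $A_v(E)$ to be the event that there are $v'=(b',i')\leq v$, a set $T\subset S_i$ with $m$ elements and an injective map $\tau:T\to S_{i'}$ such that
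\begin{enumerate}
\item the graph of $\tau$ is contained in $E$,
\item $T\cap\tau(T)=\emptyset$ if $v'=v$,
\item $\tau:(T,<_v)\to(S_{i'},<_{v'})$ avoids $\pi$.
\end{enumerate}

\textit{Claim 1:} If $M$ has an $\varepsilon$-matching, then there is a set $E$ such that $A_v(E)$ occurs for at least $L$ different types $v$.

Let $(Y,\iota)$ be an $\varepsilon$-matching. Consider the pairs of strands $(s,s')$ such that $\iota$ maps some point of $s$ to a point of $s'$. The strands divide $Y$ into $2k$ intervals, so by Lemma~\ref{lem:sparse} there are at most $2Ck$ such pairs. Let $E$ be any set of $2Ck$ pairs that includes them.

Call a point $y=(s,t,b)\in Y$ with $\iota(y)=(s',t',b')$ \textit{active} if $(t',b')\neq(t,b)$. Since $\iota$ commutes with $\kappa$, we have
\begin{equation}\label{eq:commute}
\iota(t,s,b)=(t',s',b').
\end{equation}
If $y$ is not active, then $s'\neq s$ because $\iota(y)\neq y$. In this case $\kappa(y)$ is active by Eq.~\eqref{eq:commute}. So at least half of the points of $Y$ are active.

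The set of active points is invariant under $\iota$. Hence there are at least $\varepsilon Rk^2/4$ active points $y$ for which the type of $\iota(y)$ is at most the type of $y$. Sort these points into groups according to the segment of $y$ and the segment of $\iota(y)$.

There are $2kR$ segments, so by Lemma~\ref{lem:sparse} there are at most $2CkR$ groups. Call a group \textit{large} if it has at least $\eta k$ points. The other groups contain at most $2C\eta Rk^2=\varepsilon Rk^2/8$ points in total. So the large groups contain at least $\varepsilon Rk^2/8$ points. All points of a group have the same type, and there are $k^2$ points of each type. Therefore at least $L$ types have a large group.

Let $\{(s,t,b):t\in T_1\}$ be a large group of type $v$. We can write $\iota(s,t,b)=(s',\tau(t),b')$, where $s'$ and $b'$ do not depend on $t$ and $\tau$ is injective. The image points have a common type $v'\leq v$. By Eq.~\eqref{eq:commute}, the graph of $\tau$ lies in $E$. The two segments are ordered by $<_v$ and $<_{v'}$, so $\tau$ avoids $\pi$, as $\iota$ does.

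If $v'\neq v$, we take any subset $T\subset T_1$ with $m$ elements. If $v'=v$, then $b'=b$, and $\tau$ has no fixed points because the points are active. The graph on $T_1$ that joins $t$ to $\tau(t)$, whenever both lie in $T_1$, then has no loops and has maximal degree at most 2. It is thus 3-colourable, and a largest colour class contains a set $T$ with $m$ elements. This set satisfies (2), which proves Claim 1.

\textit{Claim 2:} For large $w$ and all $E$ and $v$, the conditional probability of $A_v(E)$ given the orders $<_u$, $u<v$, is at most $w^{-\eta k/4}$.

There are at most $2R$ choices for $v'$. There are at most $2^{2Ck}$ choices for $(T,\tau)$, since the graph of $\tau$ is a subset of $E$. By Theorem~\ref{thm:MT}(ii), there are at most $C^m$ possibilities for the permutation of $\{1,\ldots,m\}$ that describes $\tau:(T,<_v)\to(\tau(T),<_{v'})$. Once these data are fixed, the restriction of $<_{v'}$ to $\tau(T)$ prescribes the restriction of $<_v$ to $T$.

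The restriction of $<_v$ to $T$ is independent of the earlier orders and of the restriction of $<_{v'}$ to $\tau(T)$, taken together. For $v'<v$ this is clear. For $v'=v$ it follows from (2), because a uniformly random order induces independent orders on disjoint subsets.

Let $m_1,\ldots,m_w$ be the numbers of elements of $T$ in the different windows. A multinomial coefficient $m!/(m_1!\cdots m_w!)$ is at most $w^m$. So any prescribed order on $T$ has probability at most
\[
\frac{1}{m_1!\cdots m_w!}\leq\frac{w^m}{m!}\leq\Big(\frac{\rme w}{m}\Big)^m\leq\Big(\frac{3\rme}{\eta w}\Big)^m,
\]
where we used $m\geq\eta w^2/3$. The conditional probability of $A_v(E)$ is therefore at most
\[
2R\cdot2^{2Ck}\Big(\frac{3\rme C}{\eta w}\Big)^m=\exp\Big(-\frac{\eta k}{3}\log w+O(k)\Big).
\]
This proves Claim 2.

The event $A_v(E)$ depends only on the orders $<_u$ with $u\leq v$. For fixed $E$ and a fixed set of $L$ types, successive conditioning thus shows that all $L$ events occur with probability at most $w^{-\eta kL/4}$. There are at most $2^{2R}$ sets of types, and for $w\geq4$ there are at most $(4k^2)^{2Ck}\leq w^{10Ck}$ sets $E$. By Claim 1 the probability of an $\varepsilon$-matching is at most
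\[
2^{2R}\,w^{(10C-\eta L/4)k},
\]
which tends to $0$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:count}
Suppose that $M$ has no $\varepsilon$-matching. Then every analytic doodle whose Gauss diagram has $M$ as a subdiagram has at least $(2-\varepsilon/2)Rk^2$ crossings.
\end{lemma}

\begin{proof}
Let $(X,\kappa)$ be the Gauss diagram and let $\iota$ be the involution from Lemma~\ref{lem:iota}. Orient and cut the circle so that the order on $X$ extends the order on $M$. By Lemma~\ref{lem:avoid}, $\iota$ avoids $\pi$.

The set $Y=M\cap\iota(M)$ is invariant under $\kappa$ and $\iota$. Since there is no $\varepsilon$-matching, $Y$ has fewer than $\varepsilon Rk^2$ points. These belong to fewer than $\varepsilon Rk^2/2$ crossings.

As $\iota$ commutes with $\kappa$, it permutes the crossings. It maps the remaining main crossings injectively to crossings outside $M$. So there are at least $(1-\varepsilon/2)Rk^2$ crossings in addition to the $Rk^2$ main ones.
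\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
We may assume that $\varepsilon<1$. Fix $R$ as in Proposition~\ref{prop:random}. For every sufficiently large $w$ there is a doodle $\delta$ for which $M$ has no $\varepsilon$-matching. By Lemma~\ref{lem:count}, every analytic doodle that contains $\delta$ has at least $(2-\varepsilon/2)Rk^2$ crossings. By Eq.~\eqref{eq:N} this is at least $(2-\varepsilon)N$ for large $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a doodle from Theorem~\ref{thm:sharp}(b) with $\varepsilon=1/2$. It contains itself and has fewer than $3N/2$ crossings, so it is not analytic.
\end{proof}

\section{Minimal diagrams of alternating knots}\label{sec:knots}

To prove Theorem~\ref{thm:knots}(b) we show that the diagram $M$ survives flypes. In this section the points of $M$ are ordered cyclically. Each segment of block $b$ is then followed by a segment of block $b+1$ modulo $R$. The two points of a main crossing lie on different segments of one block, so they are never neighbours in $M$.

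We call $M$ \textit{rigid} if every set of main crossings whose points form at most two intervals either has at most one element or omits at most one main crossing.

\begin{lemma}\label{lem:rigid}
For $k>4$, the diagram $M$ is rigid with probability at least $1-2R/w$.
\end{lemma}

\begin{proof}
Colour the crossings of such a set, and their points, red, and colour the others blue. The colour changes at most four times along $M$, so all but at most four segments are monochromatic.

Each block has monochromatic segments in both bundles, and two segments of one block in different bundles share a crossing. So all monochromatic segments of a block have the same colour. Among the $2k$ pairs formed by a segment of block $b$ and its successor, some pair contains no change of colour. Hence the colour of the monochromatic segments is the same in all blocks. After exchanging the two colours if necessary, it is blue. Each colour still forms at most two intervals.

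Every segment shares a crossing with a blue segment, so it contains a blue point. Each red interval therefore meets at most two consecutive segments, and in particular at most one segment of each block. Two different crossings of a block involve at least three of its segments. So each block has at most one red crossing, and the two points of a red crossing lie in different red intervals.

Suppose that there is more than one red crossing. Then there are exactly two, in consecutive blocks $b$ and $b+1$. The first is the unique crossing of block $b$ that comes last on both of its segments. The second is the unique crossing of block $b+1$ that comes first on both of its segments, and these segments are the successors of the previous two.

In particular, the least element of $<_{(b+1,0)}$ is one of two strands that are determined by the orders in block $b$. This least element is uniformly distributed on a window and independent of those orders. So for each $b$ this situation has probability at most $2/w$.
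\end{proof}

Recall that a \textit{flype} turns over a tangle $T$ with four ends. It removes a crossing $c$ adjacent to the two left ends of $T$ and creates a crossing adjacent to the two right ends, which we identify with $c$. In the Gauss diagram of a knot diagram, $T$ corresponds to two arcs of the circle. The flype moves the two points of $c$ from the left ends to the right ends. The order of all other points is unchanged.

\begin{lemma}\label{lem:flype}
If $M$ is rigid and is a subdiagram of the Gauss diagram of a knot diagram, then it is still a subdiagram after a flype.
\end{lemma}

\begin{proof}
This is clear unless $c$ is a main crossing. In that case, consider the main crossings in $T$ and the main crossings in $T\cup\{c\}$. The points of each of these two sets form at most two intervals of $M$. By rigidity, $T$ contains either no main crossing or all main crossings except $c$.

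Suppose that $T$ contains no main crossing. The points of $c$ are not neighbours in $M$, so the two left ends belong to different arcs of $T$. Each point of $c$ thus moves across one of these arcs, and passes no point of $M$.

Suppose that $T$ contains all other main crossings. The two gaps between the arcs of $T$ then contain no points of $M$ other than those of $c$. Since these are not neighbours, there is one in each gap. So each gap is bounded by one left end and one right end. After the flype there is again one point of $c$ in each gap, and the diagram $M$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}\textup{(b)}]
Let $\varepsilon=1/2$ and fix $R$ as in Proposition~\ref{prop:random}. By that proposition, Lemma~\ref{lem:rigid} and Eq.~\eqref{eq:N}, for all large $w$ we can choose $\delta$ such that $M$ is rigid, $M$ has no $\varepsilon$-matching and $N<\frac74Rk^2$.

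Suppose that a circle in $S^2$ meets $\delta$ transversely in two simple points and has crossings on both sides. The points of $M$ on each side form one interval. By rigidity, one side has at most one main crossing. In fact it has none, since the two points of a main crossing are not neighbours. Replace the part of $\delta$ on this side by an embedded arc, and repeat as long as possible.

We obtain a prime doodle with at most $N$ crossings whose Gauss diagram still has $M$ as a subdiagram. Choose alternating over- and undercrossings, and let $K$ be the resulting knot. The diagram is prime and reduced. We use the following classical results.
\begin{itemize}
\item A knot with a prime reduced alternating diagram is prime \cite{menasco}.
\item A reduced alternating diagram has the minimal number of crossings, and every minimal diagram of a prime alternating knot is reduced and alternating \cite{kauffman,murasugi,thistle}.
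\item Any two reduced alternating diagrams of a prime knot are related by flypes and homeomorphisms of $S^2$ \cite{flype}.
\end{itemize}
It follows that $Rk^2\leq\cross(K)\leq N<\frac74Rk^2$. By Lemma~\ref{lem:flype}, $M$ is a subdiagram of the Gauss diagram of every minimal diagram of $K$. By Lemma~\ref{lem:count}, an analytic diagram with this property has at least $\frac74Rk^2$ crossings. So no minimal diagram of $K$ is analytic. Since $\cross(K)\geq Rw^4$, we obtain infinitely many different knots.
\end{proof}

\end{document}
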